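\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\def \le {\leqslant}
\def \ge {\geqslant}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\bb}{{\bf b}}

\begin{document}
\begin{Large}
\centerline{\bf A short proof of the winning property}
\centerline{\bf for badly approximable affine forms}
\end{Large}

\vskip+0.7cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{Abstract}

\begin{small}
We give a one-page proof of Moshchevitin's theorem that the shifts which are badly approximable with respect to a fixed real matrix form an $\alpha$-winning set for every $\alpha\in(0,1/2)$. The proof also gives the version with a general approximation function. That version needs a constant in the argument of the function, as an example shows.
\end{small}
\vskip+0.7cm

{\bf 1. Introduction.}\,\,\, Let $\Theta$ be a real $n\times m$ matrix, that is, a system of $n$ linear forms in $m$ variables. Write $|\cdot|$ for the maximum norm and $\|\cdot\|$ for the distance to the nearest integer vector, and put
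$$
{\cal B}(\Theta)=\Big\{\eta\in\mathbb{R}^n:\ \inf_{\x\in\mathbb{Z}^m\setminus\{{\bf 0}\}}\|\Theta\x-\eta\|^n\,|\x|^m>0\Big\}.
$$
The study of this set starts from a theorem which goes back to A. Khintchine.

{\bf Theorem A.} (see \cite{Cas}, Chapter 5)\,\,\, {\it The set ${\cal B}(\Theta)$ is never empty.}

V. Jarn\'{\i}k obtained a refinement in terms of the function
$$
\psi_\Theta(t)=\min_{\y\in\mathbb{Z}^n,\ 0<|\y|\le t}\|\Theta^\top\y\|.
$$
Throughout, $\psi$ is a decreasing bijection of $(0,\infty)$ onto itself and $\rho$ is the inverse function of $1/\psi$. For $C\ge1$ put
$$
{\cal B}_C(\Theta,\psi)=\Big\{\eta\in\mathbb{R}^n:\ \inf_{\x\in\mathbb{Z}^m\setminus\{{\bf 0}\}}\|\Theta\x-\eta\|\,\rho(C|\x|)>0\Big\}.
$$
These sets increase with $C$.

{\bf Theorem B.} (V. Jarn\'{\i}k \cite{J}, as quoted in \cite{Dy}, \S 3)\,\,\, {\it If $\psi_\Theta(t)\le\psi(t)$ for $t>1$, then ${\cal B}_{8m}(\Theta,\psi)$ is not empty.}

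D. Kleinbock \cite{Kl} showed that the pairs $(\Theta,\eta)$ with $\eta\in{\cal B}(\Theta)$ form a set of full Hausdorff dimension. The same is true for each matrix separately.

{\bf Theorem C.} (Y. Bugeaud, S. Harrap, S. Kristensen, S. Velani \cite{BHKV})\,\,\, {\it The set ${\cal B}(\Theta)$ always has Hausdorff dimension $n$.}

Stronger statements use the $(\alpha,\beta)$-game of W.M. Schmidt \cite{Sch}. Black and White choose in turn closed Euclidean balls $B_0\supset W_0\supset B_1\supset W_1\supset\dots$ in $\mathbb{R}^n$. The first ball is arbitrary. Each move of White multiplies the radius by $\alpha$, and each later move of Black multiplies it by $\beta$. A set is {\it $\alpha$-winning} if for every $\beta\in(0,1)$ White can force the common point of the balls to lie in it. Such a set is dense and has full dimension.

{\bf Theorem D.} (J. Tseng \cite{Ts})\,\,\, {\it For $m=n=1$ the set ${\cal B}(\Theta)$ is $1/8$-winning.}

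Our purpose is to give a short proof of the general result, which is due to N.G. Moshchevitin (\cite{Mo}, Theorem 1).

{\bf Theorem 1.}\,\,\, {\it For every real $n\times m$ matrix $\Theta$ and every $\alpha\in(0,1/2)$, the set ${\cal B}(\Theta)$ is $\alpha$-winning.}

We obtain it together with the winning version of Theorem B.

{\bf Theorem 2.}\,\,\, {\it Let $\alpha\in(0,1/2)$, and let $\psi_\Theta(t)\le\psi(t)$ for all large $t$. Then $\bigcup_{C\ge1}{\cal B}_C(\Theta,\psi)$ is $\alpha$-winning. If $\rho(2s)/\rho(s)$ is bounded for $s\ge 1$, this union equals ${\cal B}_1(\Theta,\psi)$.}

Theorem 2 of \cite{Mo} is stated for ${\cal B}_1(\Theta,\psi)$ with no condition on $\rho$. In that form it is false, and the statement above is its correction. In Section 4 we show that ${\cal B}_1(\Theta,\psi)$ can be empty and that no single value of $C$ suffices in general. Constants of this kind, and the growth condition which removes them, also appear in \cite{MN}.

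We know of two earlier approaches to the winning property of ${\cal B}(\Theta)$ for general $m,n$. The first is that of \cite{Mo}, extended to fractals in \cite{BFK} and to the hyperplane game in \cite{BFS}. One extracts a lacunary sequence from the best approximations to $\Theta^\top$. White then faces many hyperplanes at once, and escapes from a fixed proportion of them at a time during a long block of moves. The second approach, due to M. Einsiedler and J. Tseng (\cite{ET}, \S 3), gives a smaller $\alpha$ and also works on fractals. It follows the covolumes of rational hyperplanes under a flow on the space of affine lattices. It needs an estimate for angles and a separate treatment of degenerate matrices.

The second approach is the closer one to ours. It already contains the idea of attending to a single rational hyperplane at a given move, namely the one that stays small longest. Our simplification is to assign integer vectors $\y$ to the rounds of the game by their length alone, and to take in each round the vector with the least $\|\Theta^\top\y\|$. Then one explicit move per round is enough. No lacunary sequence, averaging, flow or division into cases is needed. The move itself is Schmidt's escape from a hyperplane \cite{Sch}, and inequality (\ref{tr}) below is the classical transference inequality (see \cite{Cas}, Chapter 5). Both are verified in the text, so the only result we use for Theorem 1 is Dirichlet's theorem.

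\vskip+0.4cm

{\bf 2. Proof of Theorems 1 and 2.}\,\,\, The game enters only through the following lemma, which does not involve $\psi$.

{\bf Lemma 1.}\,\,\, {\it Let $N(\Theta)$ be the set of $\eta\in\mathbb{R}^n$ for which there is $c>0$ such that
\begin{equation}\label{N}
|\y|\,\|\Theta\x-\eta\|+|\x|\,\|\Theta^\top\y\|\ge c
\quad\text{for all }\ \x\in\mathbb{Z}^m,\ \ \y\in\mathbb{Z}^n\setminus\{{\bf 0}\}.
\end{equation}
Then $N(\Theta)$ is $\alpha$-winning for every $\alpha\in(0,1/2)$.}

Proof of Theorem 2. Let $\eta$ satisfy (\ref{N}). Take $C\ge\max(1,2/c)$ so large that $\psi_\Theta(t)\le\psi(t)$ for $t\ge\rho(C)$. For each integer $\x\ne{\bf 0}$ there is then an integer $\y\ne{\bf 0}$ with $|\y|\le\rho(C|\x|)$ and $\|\Theta^\top\y\|\le1/(C|\x|)$. The second term in (\ref{N}) is at most $c/2$, so
$$
\rho(C|\x|)\,\|\Theta\x-\eta\|\ge c/2 .
$$
Thus $N(\Theta)\subset\bigcup_C{\cal B}_C(\Theta,\psi)$. If $\rho(2s)/\rho(s)$ is bounded, then so is $\rho(Cs)/\rho(s)$ for each $C$, which gives the last assertion. $\square$

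Proof of Theorem 1. Dirichlet's theorem states that $\psi_\Theta(t)\le t^{-n/m}$ for $t\ge1$. Apply Theorem 2 with $\psi(t)=t^{-n/m}$ and $\rho(s)=s^{m/n}$. $\square$

\vskip+0.4cm

{\bf 3. Proof of Lemma 1.}\,\,\, The set $N(\Theta)$ does not depend on the choice of norms, so in this section $|\cdot|$ and $\|\cdot\|$ are Euclidean. For integer vectors $\x,\y$ the identity $\y\cdot\eta=\x\cdot\Theta^\top\y-\y\cdot(\Theta\x-\eta)$, read modulo 1, gives
\begin{equation}\label{tr}
\|\y\cdot\eta\|\le|\y|\,\|\Theta\x-\eta\|+|\x|\,\|\Theta^\top\y\| .
\end{equation}

Let Black's ball $B_k$ have center $\bb_k$ and radius $r_k=(\alpha\beta)^kr_0$. Put
$$
\lambda=\min(r_0,\alpha\beta/4),\qquad \delta=(1-2\alpha)\lambda,\qquad
Y_k=\{\y\in\mathbb{Z}^n:\ \lambda\le r_k|\y|\le1/4\}.
$$
The sets $Y_k$ are finite. Every integer $\y\ne{\bf 0}$ lies in one of them: take the least $k\ge0$ with $r_k|\y|\le1/4$.

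White answers $B_k$ as follows (if $Y_k$ is empty, any move will do). She takes $\y_k\in Y_k$ with the least value of $\|\Theta^\top\y_k\|$, and chooses its sign so that the fractional part of $\y_k\cdot\bb_k$ is at most $1/2$. She then moves as far as possible in the direction of $\y_k$, that is, she centers $W_k$ at $\bb_k+(1-\alpha)r_k\,\y_k/|\y_k|$. Every $\eta\in W_k$ satisfies
$$
\delta\le(1-2\alpha)r_k|\y_k|\le\y_k\cdot(\eta-\bb_k)\le r_k|\y_k|\le1/4 .
$$
So the fractional part of $\y_k\cdot\eta$ lies in $[\delta,3/4]$, and
\begin{equation}\label{esc}
\|\y_k\cdot\eta\|\ge\delta .
\end{equation}

Let $\eta$ be the outcome of the game, and let $\x$ and $\y\ne{\bf 0}$ be integer vectors. Take $k$ with $\y\in Y_k$. Then $|\y|\ge4\lambda|\y_k|$ and $\|\Theta^\top\y\|\ge\|\Theta^\top\y_k\|$. As $4\lambda<1$, inequalities (\ref{tr}) and (\ref{esc}) give
$$
|\y|\,\|\Theta\x-\eta\|+|\x|\,\|\Theta^\top\y\|
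\ \ge\ 4\lambda\big(|\y_k|\,\|\Theta\x-\eta\|+|\x|\,\|\Theta^\top\y_k\|\big)
\ \ge\ 4\lambda\delta .
$$
This is (\ref{N}). The proofs of Lemma 1 and of both theorems are complete. $\square$

\vskip+0.2cm

{\bf Remark 1.}\,\,\, The results also hold for $\alpha=1/2$. Count two rounds as one, so that $(\alpha\beta)^2$ replaces $\alpha\beta$ in $r_k$ and $\lambda$, and let White move twice in the direction of $\y_k$. Her first ball lies in the half-space $\y_k\cdot(\eta-\bb_k)\ge0$. Hence the center $\bb'$ of Black's reply satisfies $\y_k\cdot(\bb'-\bb_k)\ge\alpha\beta r_k|\y_k|$. Her second ball lies in the half-space $\y_k\cdot(\eta-\bb')\ge0$, so (\ref{esc}) holds with $\delta=\alpha\beta\lambda$.

{\bf Remark 2.}\,\,\, The same vectors $\y_k$ show that $N(\Theta)$ is hyperplane absolute winning, which recovers Theorem 1.1 of \cite{BFS}. In that game $0<\beta<1/3$, White deletes the $\beta r_k$-neighborhood of a hyperplane from $B_k$, and Black chooses a ball of radius $r_{k+1}\ge\beta r_k$ in what remains. White wins if $\bigcap B_k$ meets the target set. Put $\lambda=\min(r_0,\beta/4)$, and let White use the hyperplane $\y_k\cdot\eta=a$, where $a$ is an integer nearest to $\y_k\cdot\bb_k$. Then (\ref{esc}) holds on $B_{k+1}$ with $\delta=\beta\lambda$. If $r_k\to0$, the proof ends as before. Otherwise $\bigcap B_k$ contains a ball, and so meets the dense set $N(\Theta)$.

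\vskip+0.4cm

{\bf 4. The constant in Theorem 2.}\,\,\, This section is not used above. It shows that the union over $C$ cannot be avoided.

{\bf Proposition 1.}\,\,\, {\it For $m=n=1$ there are $\theta$ and $\psi$, with $\psi_\theta(t)\le\psi(t)$ for all large $t$, such that ${\cal B}_1(\theta,\psi)$ is empty and ${\cal B}_C(\theta,\psi)$ is not $\alpha$-winning for any $C\ge1$ and $\alpha\in(0,1)$.}

Proof. Let $\theta=[0;2,3,4,\dots]$, with convergents $p_k/q_k$, $k\ge1$. Then $q_{k+1}>q_k+1$, $q_{k+1}/q_k\to\infty$ and $1/q_{k+2}<\|q_k\theta\|<1/q_{k+1}$. So there is a decreasing bijection $\psi$ of $(0,\infty)$ with
$$
\psi(q_k+1)=1/q_{k+1},\qquad\psi(q_{k+1})=\|q_k\theta\|\qquad(k\ge1).
$$
For $q_k\le t\le q_{k+1}$ we have $\psi_\theta(t)\le\|q_k\theta\|\le\psi(t)$. Also $\rho(q_{k+1})=q_k+1$.

We may assume that $C$ is an integer. Fix $\eta\in\mathbb{R}$. Take $k$ so large that $Cq_k\le q_{k+1}$, and write $p=p_{k+1}$, $q=q_{k+1}$. As $p$ and $q$ are coprime, some integer $z$ satisfies $\|zp/q-\eta\|\le1/q$. Dirichlet's theorem for $z/q$ gives $j\in\{1,\dots,C\}$ and an integer $x\equiv jz\pmod q$ with $|x|\le q/C$. Since $|\theta-p/q|<q^{-2}$, we get
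$$
\|x\theta-j\eta\|\le|x|/q^2+j/q\le(C+1)/q .
$$
If $x=0$, replace it by $q_k$, which adds less than $1/q$ to the left side. In either case $0<C|x|\le q$, and therefore
$$
\|x\theta-j\eta\|\,\rho(C|x|)\le\frac{(C+2)(q_k+1)}{q_{k+1}}\to0\qquad(k\to\infty).
$$
Some $j$ occurs for infinitely many $k$, and for this $j$ we have $j\eta\notin{\cal B}_C(\theta,\psi)$. As $\eta$ was arbitrary,
$$
\bigcap_{j=1}^C\,j^{-1}{\cal B}_C(\theta,\psi)=\varnothing .
$$
For $C=1$ this is the first claim. Dilations preserve the $\alpha$-winning property, and a countable intersection of $\alpha$-winning sets is $\alpha$-winning (\cite{Sch}, Theorem 2), hence nonempty. This gives the second claim. $\square$

\end{document}
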